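\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assBE}{Assumption BE}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oL}{\mathscr{L}}
\newcommand{\oV}{\mathscr{V}}
\newcommand{\oW}{\mathscr{W}}
\newcommand{\gota}{\mathfrak{a}}
\newcommand{\gotb}{\mathfrak{b}}
\newcommand{\Dom}{\mathrm{D}}
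\newcommand{\one}{\mathbf{1}}
\newcommand{\wrt}{\,\mathrm{d}}
\newcommand{\sk}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Bilinear embedding via level sets]{A level-set proof of the bilinear embedding for divergence-form operators with negative potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Poggio's dimension-free bilinear embedding for operators $-\operatorname{div}(A\nabla)+V$ on an arbitrary open subset of $\R^d$, where $A$ is a complex elliptic matrix and $V$ is a strongly subcritical potential. The hypotheses on the coefficients and on the boundary conditions are unchanged.

The Nazarov--Treil Bellman function is replaced by a Caccioppoli-type inequality on level sets in which the exponent $p$ does not appear. Integrating it over the levels reduces the embedding to an energy estimate for each of the two semigroups separately. Only the $L^2$ theory of the semigroups is used, and the operators are never approximated.
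\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Throughout, $\Omega$ is an arbitrary nonempty open subset of $\R^d$. We write $\cA(\Omega)$ for the set of bounded measurable $A:\Omega\to\C^{d\times d}$ such that, for some $\lambda>0$ and almost every $x$,
\[
\Re\sk{A(x)\xi}{\xi}\geq\lambda|\xi|^2,\qquad \xi\in\C^d.
\]
The essential supremum of the operator norm of $A(x)$ is denoted by $\Lambda(A)$.

Our purpose is to give a simple, self-contained proof of the bilinear embedding of Poggio \cite[Theorem~1.7]{P} for operators of the form
\[
\oL u=-\operatorname{div}(A\nabla u)+Vu,
\]
where the potential $V$ may change sign and may be unbounded from above and from below.

Dimension-free embeddings for divergence-form operators begin with Dragi\v{c}evi\'c and Volberg \cite{DV}, who considered real matrices and nonnegative potentials on $\R^d$. Carbonaro and Dragi\v{c}evi\'c introduced $p$-ellipticity in order to reach complex matrices \cite{CD1}. They then passed to arbitrary open sets \cite{CD2} and added nonnegative potentials \cite{CD3}. Negative potentials were admitted in \cite{P}, and Morelato and Poggio \cite{MP} have since combined them with first-order terms. All these works study the heat flow of a Bellman function due to Nazarov and Treil \cite{NT}. A different route, through conical square functions, is available on $\R^d$ \cite{AHM}, but its constants depend on $d$.

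The Nazarov--Treil function is not of class $C^2$, and its gradient is not Lipschitz. On a general open set its derivatives therefore cannot be used directly as test functions, and much of the work lies in overcoming this. The proof in \cite{P} uses the two-parameter approximation of \cite{CD2}, a strengthened convexity estimate, a chain rule for nonsmooth maps, the $L^p$-analyticity of the semigroups, and a truncation of the potentials followed by a resolvent convergence argument. The simplification in \cite{MP} keeps the Bellman function and uses a new two-parameter approximating sequence. The proof given here needs none of these ingredients.

\subsection{Strongly subcritical potentials}
Let $\oV$ be a closed subspace with $W_0^{1,2}(\Omega)\subseteq\oV\subseteq W^{1,2}(\Omega)$. Given $\alpha\geq0$ and $\sigma\in[0,1)$, the class $\cP_{\alpha,\sigma}(\Omega,\oV)$ consists of the real $V\in L^1_{\rm loc}(\Omega)$ satisfying
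\begin{equation}\label{eq:subcritical}
\int_\Omega V_-|z|^2\leq\alpha\int_\Omega|\nabla z|^2+\sigma\int_\Omega V_+|z|^2,\qquad z\in\oV.
\end{equation}
Such potentials are called \emph{strongly subcritical}. The infimum of the $\alpha$ for which \eqref{eq:subcritical} holds with some $\sigma<1$ is denoted by $\alpha(V,\oV)$. We abbreviate the energy density by
\[
\Gamma_V(u)=|\nabla u|^2+|V||u|^2 .
\]

\subsection{The operator}
Suppose that $V\in\cP_{\alpha,\sigma}(\Omega,\oV)$ and $A-\alpha I_d\in\cA(\Omega)$. Put
\[
\gota(u,z)=\int_\Omega\sk{A\nabla u}{\nabla z}+Vu\overline z,
\qquad
\Dom(\gota)=\{u\in\oV: V_+^{1/2}u\in L^2(\Omega)\}.
\]
By \eqref{eq:subcritical}, both $\Re\gota(u,u)$ and $|\gota(u,u)|$ are comparable to $\int_\Omega|\nabla u|^2+V_+|u|^2$. Hence the densely defined form $\gota$ is closed and sectorial. If $\oL$ is the associated operator, then $-\oL$ generates an analytic contraction semigroup $(T_t^{A,V,\oV})_{t>0}$ on $L^2(\Omega)$; see \cite[Chapters~VI and IX]{Kato} or \cite[Chapter~1]{O}.

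We need only the following consequence. For $f\in L^2(\Omega)$ the orbit $u(t)=T_t^{A,V,\oV}f$ belongs to $C([0,\infty);L^2)\cap C^1((0,\infty);L^2)$, is continuous from $(0,\infty)$ into $\Dom(\gota)$, and satisfies
\begin{equation}\label{eq:weak}
-\int_\Omega u'(t)\,\overline z=\gota(u(t),z),\qquad t>0,\ z\in\Dom(\gota).
\end{equation}

\subsection{Boundary conditions}
As in \cite{P}, the space $\oV$ will be one of the following, where $D$ is a closed, possibly empty, subset of $\partial\Omega$ and closures are taken in $W^{1,2}(\Omega)$:
\begin{enumerate}[label=(\alph*)]
\item\label{bc:a} $W_0^{1,2}(\Omega)$;
\item\label{bc:b} $W^{1,2}(\Omega)$;
\item\label{bc:c} the closure of $\{u\in W^{1,2}(\Omega):\operatorname{dist}(\operatorname{supp}u,D)>0\}$;
\item\label{bc:d} $W_D^{1,2}(\Omega)$, the closure of $\{u|_\Omega:u\in C_c^\infty(\R^d\setminus D)\}$.
\end{enumerate}
The embedding involves two such spaces, $\oV$ and $\oW$, whose sets $D$ may differ. They are subject to the compatibility condition of \cite{P}.

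\begin{assBE}
Either each of $\oV,\oW$ is of type \ref{bc:a}, \ref{bc:b} or \ref{bc:c}, or each of them is of type \ref{bc:a} or \ref{bc:d}.
\end{assBE}

\subsection{The perturbed $p$-ellipticity}
Let $1<p<\infty$ and $q=p/(p-1)$. For a bounded matrix function $M$, set
\[
\Delta_p(M)=\operatorname*{ess\,inf}_{x\in\Omega}\ \min_{|\xi|=1}\Re\sk{M(x)\xi}{\xi+|1-2/p|\,\overline\xi}.
\]
The condition $\Delta_p(M)>0$ is the $p$-ellipticity of \cite{CD1}. It was found independently in \cite{DP}, and a precursor appears in \cite{CM}. Replacing $\xi$ by $i\xi$ changes the sign in front of $\overline\xi$. Since $1-2/q=-(1-2/p)$, we get $\Delta_p=\Delta_q$ and, almost everywhere,
\begin{equation}\label{eq:pell}
\Re\sk{M\xi}{\xi+(1-2/r)\overline\xi}\geq\Delta_p(M)|\xi|^2,\qquad \xi\in\C^d,\ r\in\{p,q\}.
\end{equation}

For $A\in\cA(\Omega)$, we write $(A,V)\in\cA\cP_p(\Omega,\oV)$ if there are $\alpha\geq0$ and $\sigma\in[0,1)$ with
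\begin{equation}\label{eq:APp}
V\in\cP_{\alpha,\sigma}(\Omega,\oV)
\qquad\text{and}\qquad
\Delta:=\Delta_p\Big(A-\alpha\frac{pq}{4}I_d\Big)>0 .
\end{equation}
In \cite{P} the condition is stated with $\alpha(V,\oV)$ in place of $\alpha$. The two formulations are equivalent, as observed in \cite{MP}, because $s\mapsto\Delta_p(A-sI_d)$ is continuous and decreasing. Averaging \eqref{eq:pell} over $r=p,q$ and using $pq\geq4$, we see that \eqref{eq:APp} implies $A-\alpha I_d\in\cA(\Omega)$. Thus the semigroup is defined.

\subsection{The bilinear embedding}

\begin{theorem}[Poggio \cite{P}]\label{t:main}
Let $1<p<\infty$ and $q=p/(p-1)$. Let $(\oV,\oW)$ satisfy Assumption~BE, and let $(A,V)\in\cA\cP_p(\Omega,\oV)$ and $(B,W)\in\cA\cP_p(\Omega,\oW)$. Then
\begin{equation}\label{eq:main}
\int_0^\infty\!\!\int_\Omega
\sqrt{\Gamma_V\big(T_t^{A,V,\oV}f\big)}\,\sqrt{\Gamma_W\big(T_t^{B,W,\oW}g\big)}\wrt x\wrt t
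\leq C\|f\|_p\|g\|_q
\end{equation}
for all $f\in(L^2\cap L^p)(\Omega)$ and $g\in(L^2\cap L^q)(\Omega)$, and in particular for $f,g\in(L^p\cap L^q)(\Omega)$.

The constant $C$ depends only on $p$, on $\Lambda(A)$ and the numbers $\alpha,\sigma,\Delta$ in \eqref{eq:APp}, and on the corresponding four numbers for $(B,W)$. It does not depend on $d$ or $\Omega$.
\end{theorem}

\begin{remark}
The statement in \cite{P} does not list $\sigma$ among the parameters of $C$, although the constant obtained there involves it. This dependence cannot be removed; see Section~\ref{s:example}.
\end{remark}

\subsection{The method}
Let $p>2$ and let $u,v$ be the two orbits. We start from
\begin{equation}\label{eq:split}
2\sqrt{\Gamma_V(u)\Gamma_W(v)}\leq|v|^{2-q}\,\Gamma_V(u)+|v|^{q-2}\,\Gamma_W(v).
\end{equation}
The last term concerns one semigroup only and is controlled by an energy estimate. The difficulty is the mixed term $|v|^{2-q}\Gamma_V(u)$. We slice it along the level sets of $|v|$ and prove that
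\[
\iint_{\{|v|>1\}}\Gamma_V(u)\lesssim\big|\{|g|>1/2\}\big|+\iint_{\{|u|>1\}}\Gamma_V(u)+\iint_{\{|v|\leq1\}}\Gamma_W(v).
\]
No term on the right couples $u$ with $v$. The inequality comes from the heat flow of a product of two smooth bounded functions, for which integration by parts is immediate. No convexity is needed, because every error term is absorbed or bounded by the right-hand side. Rescaling and integrating over the levels then bounds the mixed term by $\|g\|_q^q$ and the two energies.

Several ingredients are borrowed. The use of a heat flow and the weight in \eqref{eq:split} come from the Bellman function proofs \cite{NT,DV,CD1}, and our product is a single-level counterpart of the term $|\zeta|^2|\eta|^{2-q}$ in the Nazarov--Treil function. Proving an estimate at one level and integrating over levels is the classical scheme of Burkholder and Gundy \cite{BG} and of Fefferman and Stein \cite{FS}. Energy estimates such as Proposition~\ref{p:energy} belong to Littlewood--Paley theory \cite{Stein}, and their proof by truncated powers follows \cite{SV,ELSV,Egert} and \cite[Proposition~4.6]{P}. Lemma~\ref{l:domain} is the smooth case of \cite[Proposition~2.3]{P}; see also \cite{Egert,CD2}. We prove both of these statements below. What appears to be new is the level-set inequality, Proposition~\ref{p:level}, and the reduction that it permits.

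\subsection{Notation}
The data of Theorem~\ref{t:main} are fixed in Sections~\ref{s:domain}--\ref{s:proof}, and $\gota,\gotb$ denote the forms of $(A,V,\oV)$ and $(B,W,\oW)$. The hypotheses are symmetric in the two triples, so every statement below also holds with their roles exchanged. The positive constants $c,C$, and those implied by $\lesssim$, depend only on the parameters listed in the theorem.

Smoothness on $\C^2$ is meant in the real sense, $D$ in front of a function denotes its differential, and $\partial_{\bar\zeta}=(\partial_{\zeta_1}+i\partial_{\zeta_2})/2$. The symbol $\iint$ stands for integration over $(0,\infty)\times\Omega$ or over the indicated subset. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, the density $\Gamma_V(u)$ vanishes there, and we set $|u|^{r-2}\Gamma_V(u)=0$ on that set.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{s:domain} identifies the admissible test functions.
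\item Section~\ref{s:flow} contains the heat-flow identity and a weighted lower bound for the form.
\item Section~\ref{s:energy} gives the energy estimate.
\item Section~\ref{s:proof} proves the level-set inequality and Theorem~\ref{t:main}.
\item Section~\ref{s:example} shows that the constant must depend on $\sigma$.
\end{itemize}

\section{The domain of the form}\label{s:domain}

Assumption~BE enters only through the next lemma.

\begin{lemma}\label{l:domain}
Let $F:\C^2\to\C$ be smooth, with $DF$ bounded and $F(0,\cdot)=0$. If $u\in\Dom(\gota)$ and $v\in\oW$, then $F(u,v)\in\Dom(\gota)$, and its gradient is given by the chain rule.
\end{lemma}

\begin{proof}
We have $|F(\zeta,\eta)|\leq\|DF\|_\infty|\zeta|$, so it is enough to show that $F(u,v)\in\oV$. The elementary chain rule for $C^1$ maps with bounded differential gives $F(u,v)\in W^{1,2}(\Omega)$ and $\partial_j[F(u,v)]=DF(u,v)(\partial_ju,\partial_jv)$. By dominated convergence along almost everywhere convergent subsequences, the map $(u,v)\mapsto F(u,v)$ is continuous from $W^{1,2}\times W^{1,2}$ to $W^{1,2}$. We may therefore take $u$ and $v$ from dense subsets of $\oV$ and $\oW$.

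If $\oV$ is of type \ref{bc:b}, there is nothing to prove. For types \ref{bc:a} and \ref{bc:c}, take $u$ with compact support in $\Omega$, or with support at positive distance from $D$, respectively. Then $F(u,v)$ has the same property, because it vanishes wherever $u$ does. If $\oV$ is of type \ref{bc:d}, Assumption~BE allows us to take $u\in C_c^\infty(\R^d\setminus D)$ and $v\in C_c^\infty(\R^d)$. Then $F(u,v)\in C_c^\infty(\R^d\setminus D)$.
\end{proof}

\section{Heat flow and weighted form estimates}\label{s:flow}

\subsection{The heat flow}
From now on, for $f,g\in L^2(\Omega)$, we write
\[
u=T_t^{A,V,\oV}f,\qquad v=T_t^{B,W,\oW}g .
\]

\begin{lemma}\label{l:flow}
Let $\Phi:\C^2\to[0,\infty)$ be smooth with bounded second derivatives. Assume that $\Phi(0,0)=0$, $\partial_{\bar\zeta}\Phi(0,\cdot)=0$ and $\partial_{\bar\eta}\Phi(\cdot,0)=0$. Then $\cE(t)=\int_\Omega\Phi(u,v)$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, with
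\[
-\tfrac12\cE'(t)=\Re\gota\big(u,\partial_{\bar\zeta}\Phi(u,v)\big)+\Re\gotb\big(v,\partial_{\bar\eta}\Phi(u,v)\big).
\]
\end{lemma}

\begin{proof}
Both $\Phi$ and $D\Phi$ vanish at the origin, and $D\Phi$ is Lipschitz. By Taylor's formula, $\omega\mapsto\int_\Omega\Phi(\omega)$ is therefore continuously Fr\'echet differentiable on $L^2(\Omega;\C^2)$. This gives the regularity of $\cE$ and
\[
\cE'(t)=2\Re\int_\Omega u'\,\overline{\partial_{\bar\zeta}\Phi(u,v)}+v'\,\overline{\partial_{\bar\eta}\Phi(u,v)} .
\]
By Lemma~\ref{l:domain}, $\partial_{\bar\zeta}\Phi(u,v)\in\Dom(\gota)$ and $\partial_{\bar\eta}\Phi(u,v)\in\Dom(\gotb)$. Now apply \eqref{eq:weak}.
\end{proof}

Since $\cE\geq0$, we have $-\int_0^T\cE'\leq\cE(0)$ for every $T>0$. No information at $t=\infty$ will be needed.

\subsection{Weighted form estimates}
With $\alpha,\sigma,\Delta$ as in \eqref{eq:APp}, fix $\varepsilon>0$ so small that $(1+\varepsilon)\sigma\leq1-\varepsilon$ and $\varepsilon\alpha pq\leq\Delta$. Put $\beta=(1+\varepsilon)\alpha$. Then
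\begin{equation}\label{eq:beta}
\Delta_p\Big(A-\beta\frac{pq}4I_d\Big)\geq\Delta-2\varepsilon\alpha\frac{pq}4\geq\frac\Delta2 .
\end{equation}
For $X,Y\in\C^d$ define, pointwise in $\Omega$,
\[
H(X,Y)=\Re\sk{AX}{X+2Y}-\beta|X+Y|^2 .
\]
By a \emph{weight} we mean a smooth function $w:\C^2\to\R$ such that $w$ and $|\zeta|\,Dw(\zeta,\eta)$ are bounded. We also write $w$ for $w(u,v)$. The following lemma is the only place where the negative part of the potential requires attention.

\begin{lemma}\label{l:weight}
For every weight $w$ and every $t>0$,
\[
\Re\gota(u,w^2u)\geq\int_\Omega H(w\nabla u,\,u\nabla w)+\varepsilon\, w^2|V||u|^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:domain}, $wu$ and $w^2u$ belong to $\Dom(\gota)$. With $X=w\nabla u$ and $Y=u\nabla w$ we have $\nabla(wu)=X+Y$ and $\nabla(w^2u)=w(X+2Y)$. Thus
\[
\gota(u,w^2u)=\int_\Omega\sk{AX}{X+2Y}+V|wu|^2 .
\]
Write $V=\varepsilon|V|+(1-\varepsilon)V_+-(1+\varepsilon)V_-$ and apply \eqref{eq:subcritical} to $z=wu$. By the choice of $\varepsilon$,
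\[
\int_\Omega V|wu|^2\geq\varepsilon\int_\Omega|V||wu|^2-\beta\int_\Omega|X+Y|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:algebra}
Almost everywhere in $\Omega$, the following hold for all $\xi,X,Y\in\C^d$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{i:radial} $H\big(\xi,\frac\theta2\Re\xi\big)\geq\frac\Delta4|\xi|^2$ for every $\theta$ between $q-2$ and $p-2$;
\item\label{i:general} $H(X,Y)\geq c|X|^2-C|Y|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The left-hand side of \ref{i:radial} is concave in $\theta$, so it suffices to consider $\theta=r-2$ with $r\in\{p,q\}$. Set
\[
J\xi=\xi+(r-2)\Re\xi=\frac r2\big(\xi+(1-2/r)\overline\xi\big).
\]
Since $pq(r-1)=r^2$ and $pq\geq4$,
\[
\Big|\xi+\frac{r-2}2\Re\xi\Big|^2=\frac{r^2}4|\Re\xi|^2+|\Im\xi|^2
\leq\frac{pq}4\big((r-1)|\Re\xi|^2+|\Im\xi|^2\big)=\frac{pq}4\Re\sk\xi{J\xi}.
\]
Hence, by \eqref{eq:pell} and \eqref{eq:beta},
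\[
H\Big(\xi,\frac{r-2}2\Re\xi\Big)\geq\Re\sk{\Big(A-\beta\frac{pq}4I_d\Big)\xi}{J\xi}\geq\frac r2\cdot\frac\Delta2|\xi|^2\geq\frac\Delta4|\xi|^2 .
\]
This proves \ref{i:radial}. Its case $\theta=0$ gives
\[
H(X,Y)\geq\frac\Delta4|X|^2-2(\Lambda(A)+\beta)|X||Y|-\beta|Y|^2,
\]
and \ref{i:general} follows from Young's inequality.
\end{proof}

\section{The energy estimate}\label{s:energy}

\begin{proposition}\label{p:energy}
If $r\in\{p,q\}$ and $f\in(L^2\cap L^r)(\Omega)$, then
\[
\iint|u|^{r-2}\,\Gamma_V(u)\lesssim\|f\|_r^r .
\]
\end{proposition}

\begin{proof}
For $0<\delta<1$ let $m(s)=(s+\delta)/(1+\delta s)$, $s\geq0$. Then $\delta\leq m\leq1/\delta$, the value $m(s)$ lies between $s$ and $1$, and
\[
\frac{sm'(s)}{m(s)}=\frac{s}{s+\delta}\cdot\frac{1-\delta^2}{1+\delta s}\in[0,1].
\]
Define functions of $\zeta$ alone by
\[
w=m(|\zeta|^2)^{(r-2)/4},\qquad \Phi=\int_0^{|\zeta|^2}m(s)^{(r-2)/2}\wrt s .
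\]
Then $w$ is bounded and $|\zeta||Dw|\leq\frac12|r-2|w$, so $w$ is a weight. Moreover $\partial_{\bar\zeta}\Phi=w^2\zeta$, so Lemma~\ref{l:flow} applies to $\Phi$.

At a given point write $u=e^{i\varphi}|u|$ and $w\nabla u=e^{i\varphi}\xi$. From $\nabla|u|^2=2\Re(\overline u\nabla u)$ we obtain
\[
u\nabla w=e^{i\varphi}\,\frac\theta2\Re\xi,
\qquad\text{where}\quad
\theta=(r-2)\frac{|u|^2m'(|u|^2)}{m(|u|^2)}
\]
lies between $0$ and $r-2$. Multiplying both arguments of $H$ by $e^{i\varphi}$ does not change its value. Lemmas~\ref{l:flow}, \ref{l:weight} and \ref{l:algebra}\ref{i:radial} therefore give
\[
-\tfrac12\cE'(t)=\Re\gota(u,w^2u)\geq c\int_\Omega w^2\,\Gamma_V(u),
\]
with $c$ independent of $\delta$. Integration in $t$ yields $\iint w^2\,\Gamma_V(u)\lesssim\int_\Omega\Phi(f)$.

Let $\delta\to0$. Then $m(s)\to s$, so $w^2\to|u|^{r-2}$ where $u\neq0$. Since $m(s)^{(r-2)/2}\leq1+s^{(r-2)/2}$, we also have $\Phi(f)\to\frac2r|f|^r$ and $\Phi(f)\leq|f|^2+\frac2r|f|^r$. Apply Fatou's lemma on the left and dominated convergence on the right.
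\end{proof}

\section{Proof of the bilinear embedding}\label{s:proof}

\subsection{The level-set inequality}

\begin{proposition}\label{p:level}
For all $f,g\in L^2(\Omega)$,
\[
\iint_{\{|v|>1\}}\Gamma_V(u)\lesssim\big|\{|g|>1/2\}\big|+\iint_{\{|u|>1\}}\Gamma_V(u)+\iint_{\{|v|\leq1\}}\Gamma_W(v).
\]
\end{proposition}

\begin{proof}
Fix once and for all a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
\[
\phi(s)=2\int_0^s\tau\chi(\tau)^2\wrt\tau,\qquad\psi(s)=1-\chi(2s).
\]
Thus $\phi(s)=s^2$ for $s\leq1$, $0\leq\phi\leq4$ and $0\leq\phi'\leq4\chi$, while $\psi=0$ on $[0,1/2]$ and $\psi=1$ on $[1,\infty)$. Define
\[
\Phi(\zeta,\eta)=\phi(|\zeta|)\,\psi(|\eta|)^2,\qquad w(\zeta,\eta)=\chi(|\zeta|)\,\psi(|\eta|).
\]
Each factor is smooth on $\C$ and constant outside a disc, and $w=0$ for $|\zeta|\geq2$. So $w$ is a weight and $\Phi$ has bounded second derivatives. Furthermore,
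\[
\partial_{\bar\zeta}\Phi=w^2\zeta,\qquad
\partial_{\bar\eta}\Phi=\phi(|\zeta|)\,k(\eta),\qquad
k(\eta):=\psi(|\eta|)\,\psi'(|\eta|)\frac{\eta}{|\eta|}.
\]
The function $k$ is smooth, is supported in $\{1/2\leq|\eta|\leq1\}$, and satisfies $|k(\eta)|\lesssim\psi(|\eta|)$. By Lemma~\ref{l:flow},
\begin{equation}\label{eq:flow}
-\tfrac12\cE'(t)=\Re\gota(u,w^2u)+\Re\gotb(v,z),\qquad z:=\phi(|u|)\,k(v).
\end{equation}
We estimate the two terms with the help of
\[
R=\one_{\{|u|>1\}}\Gamma_V(u)+\one_{\{|v|\leq1\}}\Gamma_W(v).
\]

\emph{The first term.} The factor $\chi'(|u|)$ vanishes unless $1<|u|<2$, and $\chi(|u|)\psi'(|v|)$ vanishes unless $|u|<2$ and $|v|<1$. Hence $|u\nabla w|^2\lesssim R$. By Lemmas~\ref{l:weight} and \ref{l:algebra}\ref{i:general},
\begin{equation}\label{eq:first}
\Re\gota(u,w^2u)\geq c\int_\Omega w^2\,\Gamma_V(u)-C\int_\Omega R .
\end{equation}

\emph{The second term.} The bounds on $\phi$, $\phi'$ and $k$ give
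\[
|z|\lesssim\one_{\{|v|\leq1\}}|v|,\qquad
|\nabla z|\lesssim\one_{\{|v|\leq1\}}\big(w|\nabla u|+|\nabla v|\big).
\]
Consequently
\begin{equation}\label{eq:second}
|\gotb(v,z)|\leq\int_\Omega\Lambda(B)|\nabla v||\nabla z|+|W||v||z|
\lesssim\int_\Omega w|\nabla u|\sqrt R+R .
\end{equation}

All these integrals are finite for each $t>0$. Insert \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:flow}, and absorb the term $w|\nabla u|\sqrt R$ by Young's inequality. With new constants,
\[
c\int_\Omega w^2\,\Gamma_V(u)\leq-\cE'(t)+C\int_\Omega R .
\]
Since $\cE(0)\leq4\,|\{|g|>1/2\}|$, integration in $t$ gives
\[
\iint w^2\,\Gamma_V(u)\lesssim\big|\{|g|>1/2\}\big|+\iint R .
\]
Finally, $w=1$ where $|u|\leq1<|v|$, and so $\one_{\{|v|>1\}}\Gamma_V(u)\leq w^2\,\Gamma_V(u)+R$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
By symmetry we may assume $p\geq2$, and by homogeneity $\|f\|_p=\|g\|_q=1$. Proposition~\ref{p:energy}, applied to each semigroup, gives
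\begin{equation}\label{eq:energies}
\iint|u|^{p-2}\,\Gamma_V(u)+\iint|v|^{q-2}\,\Gamma_W(v)\lesssim1 .
\end{equation}
If $p=2$, then \eqref{eq:main} follows from the Cauchy--Schwarz inequality. Let $p>2$. In view of \eqref{eq:split} and \eqref{eq:energies}, it remains to bound $\iint|v|^{2-q}\Gamma_V(u)$.

For $s>0$, apply Proposition~\ref{p:level} to $f/s$ and $g/s^{p-1}$, and multiply the result by $s^{p-1}$:
\begin{multline*}
s^{p-3}\iint_{\{|v|>s^{p-1}\}}\Gamma_V(u)
\lesssim s^{p-1}\big|\{2|g|>s^{p-1}\}\big|\\
+s^{p-3}\iint_{\{|u|>s\}}\Gamma_V(u)
+s^{1-p}\iint_{\{|v|\leq s^{p-1}\}}\Gamma_W(v).
\end{multline*}
Integrate with respect to $(p-2)\wrt s$ over $(0,\infty)$, using Tonelli's theorem. We have $(p-1)(q-1)=1$, $(p-2)(q-1)=2-q$ and $p(q-1)=q$. The four integrals in $s$ are therefore, in order,
\begin{align*}
(p-2)\int_0^{|v|^{q-1}}s^{p-3}\wrt s&=|v|^{2-q},&
(p-2)\int_0^{(2|g|)^{q-1}}s^{p-1}\wrt s&\leq4|g|^q,\\
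(p-2)\int_0^{|u|}s^{p-3}\wrt s&=|u|^{p-2},&
(p-2)\int_{|v|^{q-1}}^\infty s^{1-p}\wrt s&=|v|^{q-2}.
\end{align*}
The last one is needed only where $v\neq0$, since $\Gamma_W(v)=0$ almost everywhere on $\{v=0\}$. We conclude that
\[
\iint|v|^{2-q}\,\Gamma_V(u)\lesssim\|g\|_q^q+\iint|u|^{p-2}\,\Gamma_V(u)+\iint|v|^{q-2}\,\Gamma_W(v)\lesssim1,
\]
by \eqref{eq:energies}. \qed

\begin{remark}[Complex time]
Suppose that the rays of arguments $\vartheta_1$ and $\vartheta_2$ lie in the sectors of analyticity of the two semigroups on $L^2(\Omega)$. Suppose also that $(e^{i\vartheta_1}A,V\cos\vartheta_1)\in\cA\cP_p(\Omega,\oV)$ and $(e^{i\vartheta_2}B,W\cos\vartheta_2)\in\cA\cP_p(\Omega,\oW)$. Along these rays the forms become $e^{i\vartheta_1}\gota$ and $e^{i\vartheta_2}\gotb$. Lemma~\ref{l:weight} sees only the real part of the rotated potential, and \eqref{eq:second} is an estimate in absolute value. The same proof thus gives \eqref{eq:main} with the times $te^{i\vartheta_1}$ and $te^{i\vartheta_2}$. This is the version from which the bounded $H^\infty$-calculus and maximal regularity are deduced in \cite[Section~9]{P}.
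\end{remark}

\section{The dependence on $\sigma$}\label{s:example}

This section is not needed for the proof. We exhibit potentials for which the best constant in \eqref{eq:main} is arbitrarily large, while $\Omega$, $p$, $A$, $B$, $\alpha(V,\oV)$ and $\alpha(W,\oW)$ stay fixed.

Take $\Omega=(-1,1)\cup(2,2+\pi)$, $p=2$, $A=B=1$, and $\oV=\oW=W_D^{1,2}(\Omega)$ with $D=\{2,2+\pi\}$. For $0<\tau<1$ let
\[
V=W=-\frac{\tau(1-\tau)}4\one_{(-1,0)}+\frac\tau4\one_{(0,1)}-\frac12\one_{(2,2+\pi)} .
\]
For $z\in\oV$ and $0<x<1$ we have $|z(x)-z(-x)|^2\leq2\int_{-1}^1|z'|^2$, whence
\[
|z(-x)|^2\leq(1+\tau)|z(x)|^2+2(1+1/\tau)\int_{-1}^1|z'|^2 .
\]
Multiply by $\tau(1-\tau)/4$, integrate over $(0,1)$, and use Poincar\'e's inequality on $(2,2+\pi)$. This gives \eqref{eq:subcritical} with $\alpha=1/2$ and $\sigma=1-\tau^2$. Testing with $\one_{(2,2+\pi)}\sin(x-2)$ shows that no smaller $\alpha$ is admissible. So $\alpha(V,\oV)=1/2$, and \eqref{eq:APp} holds with $\Delta=1/2$ for every $\tau$.

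Let $f=g$ be a normalized eigenfunction for the lowest Neumann eigenvalue $\mu$ of $-\mathrm d^2/\mathrm dx^2+V$ on $(-1,1)$, extended by zero. Then $\mu>0$ by \eqref{eq:subcritical}, and testing the Rayleigh quotient with a constant gives $\mu\leq\tau^2/8$. Since $|V|\geq\tau(1-\tau)/4$, the left-hand side of \eqref{eq:main} equals
\[
\frac1{2\mu}\int_\Omega\Gamma_V(f)\geq\frac{1-\tau}{\tau},
\]
which tends to infinity as $\tau\to0$.

\end{document}
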